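\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\bX}{\mathbf X}

\title{The chromatic profile of tripartite graphs is undecidable\\ beyond two colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chromatic profile $\delta_\chi(H,r)$ is the minimum-degree density above which large $H$-free graphs are $r$-colorable. Erd\H{o}s and Simonovits, and later Allen, B\"ottcher, Griffiths, Kohayakawa and Morris, raised the problem of determining it for every graph $H$. Ning, Wang and Xue recently solved the case $\chi(H)=3$, $r=2$, in which exactly eight values occur.

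We show that no effective classification exists for any larger number of colors. For every fixed $r\ge3$, no algorithm decides, given a single $3$-chromatic graph $H$ and a rational number $c$, whether $\delta_\chi(H,r)=c$. For every fixed $r\ge4$ the profile cannot even be approximated, and every lower semicomputable real in $\left[\frac{r-1}{3r-1},\frac13\right]$ equals $\delta_\chi(H,r)$ for some $3$-chromatic graph $H$. In particular, the chromatic profile of a single graph can be transcendental, and even non-computable.
\end{abstract}

\section{Introduction}

For a graph $H$ and a positive integer $r$, write $\delta_\chi(H,r)$ for the infimum of all $c$ such that every sufficiently large $H$-free graph $G$ with $\delta(G)\ge c|G|$ is $r$-colorable. These numbers form the \emph{chromatic profile} of $H$, whose study goes back to Erd\H{o}s and Simonovits~\cite{ES}. The profile of the triangle is $2/5$ for $r=2$, $10/29$ for $r=3$, and $1/3$ from then on~\cite{AES,BT,Hag,Jin}. The limit as $r\to\infty$ is the \emph{chromatic threshold}. Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM} found it for every $H$, and only three values occur for each chromatic number. They then asked for the whole profile.

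\begin{problem}[{\cite[Problem 45]{ABGKM}}]\label{prob}
Find $\delta_\chi(H,r)$ for all graphs $H$ and all $r$.
\end{problem}

Ning, Wang and Xue settled the first nontrivial case, and the answer is again finite.

\begin{theorem}[\cite{NWX}]\label{thm:NWX}
The values of $\delta_\chi(H,2)$ over all $3$-chromatic graphs $H$ are
$\frac12,\frac25,\frac27,\frac14,\frac29,\frac15,\frac2{11}$ and $\frac16$.
\end{theorem}

Their classification is effective. The value is read off from the odd girth of $H$, the presence of a critical edge, and whether $H$ embeds into five explicit constructions. Our main result is that $r=2$ is the last case in which this is possible.

\begin{theorem}\label{thm:main}
Fix $r\ge3$. No algorithm decides, given a graph $H$ with $\chi(H)=3$ and a rational number $c$, whether $\delta_\chi(H,r)=c$.
\end{theorem}

Thus Problem~\ref{prob} has no algorithmic solution, even for $3$-chromatic graphs and three colors. For $r\ge4$ much more is true. A real number is \emph{lower semicomputable} if it is the supremum of a computable sequence of rationals.

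\begin{theorem}\label{thm:four}
Let $r\ge4$ and $c_r=\frac{r-1}{3r-1}$.
\begin{itemize}
\item[\rm(i)] From a Turing machine $M$ one can compute a $3$-chromatic graph $H$ such that $\delta_\chi(H,r)=1/3$ if $M$ halts on the blank tape, and $\delta_\chi(H,r)\le c_r$ otherwise.
\item[\rm(ii)] Every lower semicomputable real in $[c_r,1/3]$ equals $\delta_\chi(H,r)$ for some $3$-chromatic graph $H$.
\end{itemize}
\end{theorem}

For example, some $3$-chromatic graph has $\delta_\chi(H,4)=1/\pi$, and for another the decimal expansion of $\delta_\chi(H,4)$ is not computable.

\subsection{Related work}

Exact profiles are known for cliques~\cite{GL,Nik}. There are partial results for odd cycles~\cite{BFMPS,Tho,YPY} and for their joins with cliques~\cite{HHMLZ}. Illingworth~\cite{Ill} studied the variant in which $o(n^2)$ edges may be deleted. Gishboliner, Huang and Liu~\cite{GHL} showed that the related homomorphism threshold takes infinitely many values on $3$-chromatic graphs; see~\cite{HL} for a survey.

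Undecidability is known elsewhere in extremal combinatorics. Hatami and Norine~\cite{HN} proved it for linear inequalities between homomorphism densities, Cs\'oka~\cite{Cso} for local conditions on limits of sparse graphs, and Li and Liu~\cite{LL} for the Tur\'an density of a single $3$-uniform hypergraph. In contrast, the Tur\'an density and the chromatic threshold of a graph are both given by simple rules.

We use several classical ideas. Dense graphs with a small graph planted in one side of a bipartite graph appear already in Hajnal's construction~\cite{ES}. Describing what can be planted by a family of bipartite graphs is the idea behind Simonovits's decomposition family~\cite{Sim}. The chains of near-cliques in Section~\ref{sec:structure} come from Haj\'os's construction~\cite{Haj}.

\subsection{Reduction of Theorem~\ref{thm:main}}

A Turing machine is \emph{immortal} if it runs forever from some configuration, where the state and the contents of the two-way infinite tape are arbitrary. Hooper~\cite{Hoo} proved that immortality is undecidable. Hence Theorem~\ref{thm:main} follows from Theorem~\ref{thm:four}(i) and the next result.

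\begin{theorem}\label{thm:three}
From a Turing machine $M$ one can compute a $3$-chromatic graph $H$ and an integer $m$ such that $\delta_\chi(H,3)\le\frac{m-1}{3m-1}$, with equality if and only if $M$ is immortal.
\end{theorem}

Both theorems rest on a reduction to a problem about sparse graphs.

\begin{definition}
A \emph{pattern} $(F;X_1,\dots,X_s)$, where $s\ge0$, is a connected bipartite graph $F$ with at least one edge, together with subsets $X_i$ of one color class, called \emph{marks}. A \emph{marked graph} $(\Gamma,\bX)$ is a finite graph with a random subset $\bX\subseteq V(\Gamma)$. Its \emph{weight} is $\min_v\PP(v\in\bX)$. It \emph{contains} the pattern if some embedding $\varphi$ of $F$ in $\Gamma$ satisfies $\PP(\varphi(X_i)\subseteq\bX)>0$ for every $i$.

For a family $\cF$ of patterns, $p_r(\cF)$ is the supremum of the weights of the $\cF$-free marked graphs with $\chi(\Gamma)\ge r$, or $0$ if there are none.
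\end{definition}

\begin{theorem}\label{thm:transfer}
Let $r\ge3$ and let $\cF$ be a finite family of patterns. Suppose that $\cF$ includes a star without marks, and that no graph $F$ appearing in $\cF$ is a subgraph of $K_{r-1}$. One can compute a $3$-chromatic graph $H$ such that, with $p=p_r(\cF)$,
\[
\frac p{1+p}\le\delta_\chi(H,r)\le\max\left\{\frac14,\frac p{1+p}\right\}.
\]
\end{theorem}

The main difficulty is that patterns are bipartite, while the graphs to be controlled are not. For $r=3$ the graph $\Gamma$ is essentially an odd cycle, and we store a computation in the distribution of $\bX$. For $r\ge4$ we store it in $\Gamma$. Marks exclude $K_r$, and we show that every other $r$-critical graph avoiding our patterns can be recognized from its small bipartite subgraphs.

\subsection{Notation and organization of the paper}

Subgraphs need not be induced. We write $N[u]=N(u)\cup\{u\}$ and $[s]=\{1,\dots,s\}$. A graph is \emph{$r$-critical} if it has chromatic number $r$ and all its proper subgraphs are $(r-1)$-colorable.

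We prove Theorem~\ref{thm:transfer} in Section~\ref{sec:transfer} and Theorem~\ref{thm:three} in Section~\ref{sec:three}. Section~\ref{sec:structure} contains the structural part of the proof of Theorem~\ref{thm:four}, which is completed in Section~\ref{sec:four}. Section~\ref{sec:concl} lists open problems.

\section{Proof of Theorem~\ref{thm:transfer}}\label{sec:transfer}

A \emph{sided graph} is a bipartite graph $F$ with a map $\tau\colon V(F)\to\{0,1\}$ that is constant on at least one edge. It \emph{occurs} in a partition of $V(G)$ into two parts if the parts can be named $A_0,A_1$ so that $G$ has a copy of $F$ with each vertex $x$ in $A_{\tau(x)}$.

\begin{lemma}\label{lem:ring}
Let $F_1,\dots,F_q$ be sided graphs, where $F_1=K_{1,D+1}$ with $\tau\equiv0$. One can compute a $3$-chromatic graph $H$ with the following properties.
\begin{itemize}
\item[\rm(i)] If $G$ has a partition in which no $F_i$ occurs, then $G$ is $H$-free.
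\item[\rm(ii)] For every $\varepsilon>0$, every sufficiently large $H$-free graph $G$ with $\delta(G)\ge(1/4+\varepsilon)|G|$ has a partition in which no $F_i$ occurs.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{bag} is an independent set of $2D+1$ vertices, and \emph{joined} means completely joined. Take $q$ disjoint pairs of joined bags $(U_i,V_i)$, $0\le i<q$, and put $(U_q,V_q)=(V_0,U_0)$. Call $(U_i,V_i)$ the $i$th \emph{hub}. Add disjoint copies of $F_1,\dots,F_q$, and fix a proper $2$-coloring $c$ of them with colors $0,1$.

For each $x\in V(F_i)$ add a \emph{tentacle} of new bags $T_1(x),\dots,T_{40}(x)$. Join consecutive bags, and join $x$ to $T_1(x)$. Put $j=i-1$ if $c(x)=\tau(x)$, and $j=i$ otherwise. Join $T_{40}(x)$ to $V_j$ if $c(x)=0$, and to $U_j$ if $c(x)=1$. This defines $H$.

For $i\in[q]$, give $U_j$ color $0$ when $j<i$ and color $1$ when $j\ge i$. Extend this properly to the hubs and along the tentacles, and call the result $\psi_i$. A vertex $x$ attached to hub $j$ receives color $c(x)$ if $j<i$, and color $1-c(x)$ otherwise. Therefore
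\begin{equation}\label{eq:psi}
\psi_i\text{ is proper on }H-E(F_i),\qquad\text{and}\qquad\psi_i=\tau\text{ on }F_i.
\end{equation}
Recoloring the center of $F_1$ in $\psi_1$ shows that $\chi(H)\le3$. Applying (i) to complete bipartite graphs will show that $\chi(H)=3$.

(i) Each part induces a graph of maximum degree at most $D$. Suppose that $H\subseteq G$. Every bag has more than $D$ vertices in some part, and a vertex joined to the bag must lie in the other part. Hence each bag lies in one part, and the parts alternate along hubs and tentacles. Since $U_q=V_0$, there is an $i$ such that $U_{i-1}$ and $U_i$ lie in different parts. On $F_i$ the partition then agrees with $\psi_i$ up to the names of the parts. So $F_i$ occurs, a contradiction.

(ii) Apply the degree form of the regularity lemma~\cite{KS}, with parameters small in terms of $\varepsilon$ and $|H|$. We obtain a reduced graph $R$ with $\delta(R)>|R|/4$. Also, every vertex $v$ of $G$ is adjacent to at least a quarter of some cluster $C(v)$. We use the standard embedding lemma: a graph on at most $|H|$ vertices with a homomorphism to $R$ embeds in the corresponding clusters, even if each vertex is confined to a prescribed fifth of its cluster.

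Every component of $R$ has diameter at most $8$. In a non-bipartite component there is thus an odd cycle of length at most $17$, and any two vertices are connected by walks of every length at least $33$. We could then map all hubs and all $F_i$ onto one edge, and the tentacles along walks, which would give $H\subseteq G$. So every component is bipartite and has more than $|R|/2$ vertices. Hence $R$ is connected. Let $R_0,R_1$ be its classes, and put $A_j=\{v:C(v)\in R_{1-j}\}$.

Suppose that $F_i$ occurs in this partition, say with each $x$ in $A_{\tau(x)}$. By~\eqref{eq:psi} there is a homomorphism from $H-V(F_i)$ to $R$ that sends color $j$ of $\psi_i$ into $R_j$, and sends $T_1(x)$ to $C(x)$ for each $x\in V(F_i)$. Indeed, map the hubs and the other $F_j$ onto one edge, and map the tentacles along walks, which have the correct parity. Embed $H-V(F_i)$ away from the copy of $F_i$, with $T_1(x)$ confined to $N(x)$. This gives $H\subseteq G$, a contradiction.
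\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:transfer}}]
For each $(F;X_1,\dots,X_s)\in\cF$ and each partition of $[s]$, form a sided graph as follows. Put $\tau=0$ on $F$. For each class $I$ of the partition, add a vertex with $\tau=1$ adjacent to $\bigcup_{i\in I}X_i$. Take one further sided graph, consisting of two disjoint edges with $\tau=0$ on one and $\tau=1$ on the other. Let $H$ be given by Lemma~\ref{lem:ring}, with $F_1=K_{1,D+1}$ the star in $\cF$.

For the lower bound, let $(\Gamma,\bX)$ be $\cF$-free with $\chi(\Gamma)\ge r$ and weight $p'>0$. Take sets $A$ and $B$ of sizes $p'n/(1+p')+O(1)$ and $n/(1+p')+O(1)$. Place disjoint copies of $\Gamma$ and $K_{r-1}$ in $A$, and join $A\setminus V(\Gamma)$ completely to $B$. Give the vertices of $B$ neighborhoods in $\Gamma$ that are possible values of $\bX$, in proportion to their probabilities. The resulting graph has minimum degree $p'n/(1+p')-O(1)$. None of the sided graphs occurs in $(A,B)$, so it is $H$-free. In an $r$-coloring, the clique $K_{r-1}$ would force $B$ to be monochromatic. This would leave only $r-1$ colors for $\Gamma$. Hence $\delta_\chi(H,r)\ge p'/(1+p')$.

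For the upper bound, let $\delta>1/4$, and let $G$ be a large $H$-free graph on $n$ vertices with $\delta(G)\ge\delta n$ and $\chi(G)>r$. Take the partition $(A,B)$ from Lemma~\ref{lem:ring}(ii). One part, say $B$, is independent. So $\Gamma=G[A]$ has chromatic number at least $r$. It has maximum degree at most $D$, whence $B\ne\varnothing$ and $|A|\ge\delta n$. Let $\bX$ be the neighborhood of a uniformly random vertex of $B$. Then $(\Gamma,\bX)$ is $\cF$-free, and its weight is at least $(\delta n-D)/((1-\delta)n)$. If such graphs exist for arbitrarily large $n$, then $\delta/(1-\delta)\le p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

Let $\Delta$ be the simplex of probability distributions on a four-element set. Given polytopes $P_1,\dots,P_N\subseteq\Delta\times\Delta$, a \emph{trajectory} is an infinite sequence $z_0,z_1,\dots$ in which every pair $(z_i,z_{i+1})$ lies in some $P_\lambda$. The next lemma is the usual encoding of tapes by real numbers, as used for instance by Kari~\cite{Kar}.

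\begin{lemma}\label{lem:poly}
From a Turing machine $M$ one can compute rational polytopes that admit a trajectory if and only if $M$ is immortal.
\end{lemma}

\begin{proof}
Let the tape symbols be $0,\dots,a-1$, and let $b=2a$. Encode a half-tape $u_1u_2\dots$ by $\sum_i2u_ib^{-i}$, and a configuration by its state and its two half-tapes. The intervals $I_u=[2u/b,(2u+1)/b]$ are disjoint. Removing a first symbol $u$ is the map $x\mapsto bx-2u$ on $I_u$, and inserting it is the inverse map. So a step of $M$ is affine on each box $\{\text{state}\}\times I_u\times I_{u'}$ on which $M$ does not halt. Take the graphs of these affine maps, rescaled to lie in $\Delta\times\Delta$.

An infinite computation gives a trajectory. Conversely, read any $x\in[0,1]$ as a half-tape by removing first symbols for as long as possible, and then padding with zeros. This reading commutes with removal and insertion. So it turns a trajectory into an infinite computation.
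\end{proof}

\subsection{The patterns}

List the vertices of $P_\lambda$ as $(\alpha_{\lambda j},\beta_{\lambda j})$, $j\in[s]$, with repetitions allowed so that $s$ does not depend on $\lambda$. Let $m\ge6$ be a common denominator of all their coordinates. Fix maps $\mathrm{in}_{\lambda j}$ and $\mathrm{out}_{\lambda j}$ on $\Z_m$ that send the uniform distribution to $\alpha_{\lambda j}$ and $\beta_{\lambda j}$.

A \emph{frame} of type $(\lambda,n)$, where $n\in\{2\lambda+2,2\lambda+3\}$, is an interval of $m(s+1)+n+1$ integers. A \emph{state} of the frame is a pair $(j,d)\in[s]\times\Z_m$, with \emph{input} $\mathrm{in}_{\lambda j}(d)$ and \emph{output} $\mathrm{out}_{\lambda j}(d)$. The state determines a $0/1$ word on the frame as follows.
\begin{itemize}
\item Write blocks numbered $0,\dots,s$, each with $m$ letters indexed by $0,\dots,m-1$.
\item Each block has a single $0$. It is at index $d+1\pmod m$ in block $j$, and at index $d$ in every other block.
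\item In block $0$, write the letter of index $1$ a total of $n$ times, and the letter of index $2$ three times.
\end{itemize}
The word determines the state.

Let $w$ be ten times the largest length of a frame. A \emph{framing} of $[w]$ is a sequence of consecutive frames that cover $[w]$ and each meet it. A word in $\{0,1\}^w$ is \emph{allowed} by the framing if it is zero, or if it is pointwise at most the word given by some choice of states in which each output equals the next input. A set of words is \emph{good} if a single framing allows all its members, or allows all their reversals.

Let $\cF$ consist of the following patterns:
\begin{itemize}
\item the star $K_{1,3}$ without marks;
\item for each odd $d\le2w$, the path of length $2d$, with one mark consisting of its two ends;
\item for each set of words that is not good, the path $v_4v_5\dots v_{4w}$, with a mark $\{v_{4i}:x_i=1\}$ for each word $x$ in the set.
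\end{itemize}
Put $p_0=(m-1)/(2m)>2/5$. By Theorem~\ref{thm:transfer}, it suffices to show that $p_3(\cF)\le p_0$, with equality exactly when a trajectory exists.

Consider a marked odd cycle $v_0\dots v_{\ell-1}$. For $i\in\Z$, let $y_i$ be the indicator of $v_{2i}\in\bX$, with subscripts of $v$ taken modulo $\ell$. If $\ell>4w+1$, the marked cycle is $\cF$-free exactly when the following hold for every $i$.
\begin{itemize}
\item[(R1)] Almost surely $y_iy_{i+d}=0$ for all odd $d\le2w$.
\item[(R2)] The possible values of the \emph{window} $Y_i=(y_i,y_{i+2},\dots,y_{i+2w-2})$ form a good set.
\end{itemize}

\subsection{The upper bound}

\begin{lemma}\label{lem:process}
Let $(y_i)_{i\in\Z}$ be a random $0/1$ sequence satisfying {\rm(R1)} and {\rm(R2)}, with $\PP(y_i=1)\ge p$ for all $i$. Then $p\le p_0$, and equality implies that a trajectory exists.
\end{lemma}

\begin{proof}
Let $\Omega_i$ be the event $Y_i\ne0$. By (R1), $\Omega_i$ and $\Omega_{i+1}$ are disjoint up to a null set. Fix a possibly reversed framing for each window, as in (R2). Take a block of a frame lying wholly in $Y_i$, and select one copy of each of its $m$ letters. At least one selected letter is $0$, so
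\[
mp\le(m-1)\PP(\Omega_i).
\]
Adding the inequalities for $i$ and $i+1$ gives $p\le p_0$.

Suppose that $p=p_0$. Then every $\Omega_i$ has probability $1/2$, and $\Omega_{i+2}=\Omega_i$ almost surely. Condition on $\Omega_0$ and consider the sequence $(y_{2i})_{i\in\Z}$. Every selection as above now has exactly one $0$, and each of its letters is $0$ with probability $1/m$. So on the complete frames of a window, the sequence \emph{equals} the word of a choice of states with matching outputs and inputs.

We claim that the framings fit together. Two adjacent letters of a block are almost surely equal exactly when they are copies of one letter. An equality across the boundary of two blocks gives a run of only two equal random variables. Hence the maximal runs of at least three almost surely equal variables are precisely the runs of lengths $n\ge4$ and $3$ in the blocks numbered $0$. Such a pair of adjacent runs determines the position, type and direction of its frame. The framings of overlapping windows therefore agree away from their ends. After a reflection if necessary, they give a partition of $\Z$ into frames. Each frame has a random state, and each output equals the next input.

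Let $(J,E)$ be the random state of a frame of type $(\lambda,n)$. The position of the $0$ is uniform in each block. Comparing block $j$ with block $0$ gives
\[
\PP(J=j,\,E=d-1)=\PP(J=j,\,E=d)\qquad\text{for all }d.
\]
So $E$ is uniform given $J$. The distributions of the input and output thus form the point $\sum_j\PP(J=j)(\alpha_{\lambda j},\beta_{\lambda j})$ of $P_\lambda$. The distributions of the successive inputs are a trajectory.
\end{proof}

A non-bipartite marked graph contains a marked odd cycle of at least the same weight. So we need only consider $\cF$-free marked cycles, of odd length $\ell$.

Suppose first that $\ell\le4w+1$. Then $y_iy_{i+d}=0$ for every odd $d\le(\ell-1)/2$. The cyclic gaps between the ones in $y_0,\dots,y_{\ell-1}$ sum to $\ell$, so one of them is odd. That gap is at least $(\ell+1)/2$, and the others are at least $2$. Hence there are at most $\lfloor(\ell+3)/4\rfloor\le2\ell/5$ ones, and the weight is at most $2/5<p_0$.

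For longer cycles, Lemma~\ref{lem:process} bounds the weight by $p_0$. If $p_3(\cF)=p_0$, take marked cycles whose weights tend to $p_0$, and a subsequential weak limit of the distributions of $(y_i)$ on $\{0,1\}^{\Z}$. The limit satisfies (R1). It satisfies (R2) because subsets of good sets are good. By Lemma~\ref{lem:process}, a trajectory exists.

\subsection{The lower bound}

Suppose that $z_0,z_1,\dots$ is a trajectory, and let $\varepsilon>0$. Choose $a<b$ such that $z_a$ and $z_b$ have total variation distance at most $\varepsilon$. For $a\le i<b$, take a frame whose polytope contains $(z_i,z_{i+1})$. Using the two choices of $n$, make the total length $\Pi$ of these frames odd. Repeat them periodically along $\Z$.

Write each pair $(z_i,z_{i+1})$ as a convex combination of vertices. Choose the first coordinate of the state of its frame according to this combination, and the second independently and uniformly. The input and output then have distributions $z_i$ and $z_{i+1}$, and each letter is $0$ with probability $1/m$. Couple the states successively so that each output equals the next input, except with probability at most $\varepsilon$ at the end of each period. Wherever there is a mismatch, replace all letters within distance $w$ of it by $0$. We obtain a random word $(x_i)_{i\in\Z}$ in which any $w$ consecutive letters are allowed by the periodic framing, and
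\[
\PP(x_i=1)\ge1-1/m-(2w+1)\varepsilon .
\]

Let $\ell$ be a large odd multiple of $\Pi$, and let $h=(\ell-1)/2-w$. Choose $t\in\{0,\dots,\ell-1\}$ uniformly and independently of the word. On the cycle $v_0\dots v_{\ell-1}$, put
\[
\bX=\{v_{4i}:t\le i<t+h,\ x_i=1\}.
\]
In terms of $(y_i)$, any two ones are at even distance in one direction round the cycle, and at distance more than $2w$ in the other. So (R1) holds. Each window corresponds to $w$ consecutive positions $i$ modulo $\ell$, and is obtained from $(x_i)$ by replacing some letters by $0$. So (R2) holds. The weight is at least $(h/\ell)(1-1/m-(2w+1)\varepsilon)$. Letting $\ell\to\infty$ and $\varepsilon\to0$ gives $p_3(\cF)\ge p_0$. This proves Theorem~\ref{thm:three}.\qed

\section{Forcing a computation with bipartite subgraphs}\label{sec:structure}

In this section and the next, $k=r-1\ge3$.

\subsection{Machines and systems}

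A \emph{machine} consists of a finite alphabet, two initial letters $a_0,a_1$, a set of accepting letters, and a set of \emph{transitions} $(a,b,\mu,c)$, where $a,b,c$ are letters and $\mu\in\{0,1\}$. Each letter $a$ also has a set $O(a)\subseteq[5]$ of \emph{offsets}.

A \emph{run} is a word $w_0\dots w_n$ with $w_0=a_0$ and $w_1=a_1$, together with transitions $(w_{i-1},w_{f(i)},\mu_i,w_i)$ for $2\le i\le n$. Here the pointer $f$ is given by $f(2)=0$ and $f(i)=f(i-1)+\mu_i$, and it may take no value three times. Note that $f(i)\le i-2$. The run is \emph{accepting} if $w_n$ is accepting. It \emph{displays} the graph on $[n]$ with edges $\{i-d,i\}$, for $d\in O(w_i)$ and $d<i$.

\begin{lemma}\label{lem:machine}
Suppose that an algorithm enumerates a possibly empty family of graphs on sets $[n]$, all of whose edges $ij$ have $|i-j|\le5$. One can compute a machine whose accepting runs display exactly these graphs, up to isolated vertices.
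\end{lemma}

\begin{proof}
This is the standard simulation of a Turing machine by a queue automaton. Take a nondeterministic Turing machine that starts on a blank one-way tape and can halt exactly with the list of offset sets of a graph in the family. The run writes its successive configurations, each ended by a separator, with $w_0w_1$ as the first. Each configuration is written while the pointer passes over the previous one. The changes are local, so they can be guessed and checked using a finite memory, which is stored in the letter just written. The pointer pauses once at each separator, so that a blank cell is appended. After halting, a final pass copies the tape using letters with the listed offsets, and ends with an accepting letter. All other letters have no offsets.
\end{proof}

Fix a machine. A \emph{system} is a finite set of \emph{clauses}, each on distinct \emph{variables}. There are three kinds of clause.
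\begin{itemize}
\item A \emph{seed} $(x,z)$ assigns the letters $a_0,a_1$ to $x,z$.
\item A \emph{step} $(x,y,z)$ is labelled by a transition $(a,b,\mu,c)$, and assigns $a,b,c$ to $x,y,z$.
\item A \emph{goal} $(x,y)$ is labelled by an accepting letter, and assigns it to $x$.
\end{itemize}
All seeds have the same label. We call $x$ the \emph{first input}, $y$ the \emph{second input} and $z$ the \emph{output}. A system is \emph{admissible} if it obeys the following rules.
\begin{itemize}
\item[(A1)] No variable is assigned two different letters.
\item[(A2)] Each variable is the first input of at most one clause, the second input of at most two, and the output of at most one. For this rule, both variables of a seed count as outputs.
\item[(A3)] Let $(x,y,z)$ be a step with move $\mu$. If $(x',x)$ is a seed, then $y=x'$. If $(x',y',x)$ is a step and $\mu=0$, then $y=y'$. If $(x',y',x)$ is a step and $\mu=1$, then any seed or step with first input $y'$ has output $y$.
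\end{itemize}
Subsystems of admissible systems are admissible. Any violation involves a connected set of at most three clauses. An accepting run gives an admissible system, with seed $(v_0,v_1)$, steps $(v_{i-1},v_{f(i)},v_i)$ and goal $(v_n,v_{n-1})$.

A $k$-coloring of the variables \emph{violates} a seed if $x\ne z$, a step if $x=y\ne z$, and a goal if $x=y$, where we compare colors. A system is \emph{satisfiable} if some $k$-coloring violates no clause. The system of an accepting run is unsatisfiable, since its seed and steps force all variables to have the same color.

\begin{lemma}\label{lem:run}
Every unsatisfiable admissible system contains the seed and steps of an accepting run.
\end{lemma}

\begin{proof}
From each seed $(v_0,v_1)$, form a sequence by letting $v_i$ be the output of the step with first input $v_{i-1}$, for as long as such a step exists. By (A2) the sequence is well defined and has no repetitions. By (A3) and induction, the second input of this step is $v_{f(i)}$, with $f$ as in the definition of a run. By (A1) and (A2), the letters form a run. Call the variables in these sequences \emph{grounded}. If some goal has a grounded first input, we are done.

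Otherwise, give color $1$ to all grounded variables. From each other variable that is a first input, draw an arc to the second input of its clause. All outdegrees are at most one, and grounded variables have outdegree zero. So the coloring extends with three colors in such a way that the ends of each arc differ. A clause with a grounded first input is a seed or step with all its variables grounded. Every other clause has inputs of different colors. Thus no clause is violated, a contradiction.
\end{proof}

\subsection{The gadgets}

A \emph{diamond} is $K_{k+1}$ minus an edge. The ends of the missing edge are its \emph{tips}, and the other $k-1$ vertices are its \emph{middles}. Its \emph{core} is the $K_{2,k-1}$ between tips and middles. A \emph{chain} is a row of diamonds in which consecutive ones share a tip. A \emph{wire of length $\ell$} from $u$ to $v$ consists of chains of $\ell$ diamonds starting at $u$ and at $v$, together with an edge, the \emph{link}, between their far ends.

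In a $k$-coloring the tips of a diamond have the same color. Hence a wire imposes exactly the condition that $u$ and $v$ differ. If any edge of the wire is deleted, it imposes no condition.

Each clause has a \emph{base graph}, consisting of its variables, called \emph{terminals}, and a clique of \emph{internal} vertices.
\begin{itemize}
\item For a step, the clique has $k-1$ vertices, all adjacent to $z$. One of them is adjacent to $y$, and the others to $x$.
\item For a seed, use the same graph with $y=x$.
\item For a goal, the clique has $k$ vertices. One of them is adjacent to $y$, and the others to $x$.
\end{itemize}
A clique $K_t$ with lists of size at least $t-1$ fails to be colorable exactly when all lists are the same set of size $t-1$. So a $k$-coloring of the terminals extends exactly when it does not violate the clause. All internal vertices have degree $k$. Hence, if any edge is deleted, every coloring of the terminals extends greedily.

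Put $D=4k^2$ and $L=D^{20k}$. For each label, form a \emph{gadget} by replacing every edge of the base graph by a wire. Choose the lengths to be at least $L$, and all different, over all labels and all edges. For a system $S$, let $\Gamma(S)$ be the union of the gadgets of its clauses, disjoint apart from shared terminals. Then
\begin{itemize}
\item[(G1)] $\Gamma(S)$ is $k$-colorable if and only if $S$ is satisfiable;
\item[(G2)] every $k$-coloring of the terminals of a gadget extends to each proper subgraph of the gadget.
\end{itemize}
If $S$ is admissible, then $\Gamma(S)$ has maximum degree at most $D$.

Call a connected graph $U$ \emph{tidy} if it is obtained from at least two diamonds and wires of length $3$, or from a single such wire, by identifying tips of the diamonds and ends of the wires. For example, $\Gamma(S)$ is tidy whenever it is connected. Define a subgraph $\sigma(U)$ as follows. Keep all links. In each wire, choose one of the two chains and replace its central diamond by a path of length $3$ between the tips. Replace every other diamond by its core. Then $\sigma(U)$ is connected and bipartite, and all the points of identification lie in one color class.

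\begin{lemma}\label{lem:rigid}
Let $S$ be admissible.
\begin{itemize}
\item[\rm(i)] Every $2$-connected subgraph of $\Gamma(S)$ with at most $L$ vertices lies in a diamond. In particular, an embedded core fills a diamond, and any vertex of the core that has a further edge is mapped to a tip.
\item[\rm(ii)] If $U$ is tidy, every embedding of $\sigma(U)$ in $\Gamma(S)$ agrees on the tips with an embedding of $U$.
\item[\rm(iii)] Every copy of a gadget in $\Gamma(S)$ is the gadget of a clause of $S$, with the same label and with the terminals in the same roles.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A cycle that does not lie in a diamond traverses a whole wire.

(ii) Each core fills a diamond. One of its tips has a further edge, so is mapped to a tip. Its middles are then mapped to middles, and its other tip to a tip. Each link of $U$ is mapped to an edge between tips, that is, to a link. Each of the paths of length $3$ starts one diamond away from a link and ends at a tip. So it crosses exactly one diamond, which no other part of $\sigma(U)$ can enter. Restore the deleted vertices and edges inside these diamonds.

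(iii) Diamonds are mapped to diamonds, and links to links. An internal base vertex lies in $k\ge3$ diamonds, so it is mapped to a base vertex. Every wire of the gadget has an internal end, and the number of diamonds from that end to the link is preserved. So each wire is mapped onto a wire of the same length. The lengths identify the label and the base edge. The wires of the internal clique place the image in one gadget, and the remaining wires fix the role of each vertex.
\end{proof}

\subsection{Critical graphs}

Let $h$ be the largest order of a gadget, and let $N=D^{10h}$. Let $\cB$ be the family of connected bipartite graphs with between $2$ and $N$ vertices that are not subgraphs of $\Gamma(S)$ for any admissible $S$. This family is computable, since only systems with at most $N^2$ clauses need be tested. It contains $K_{1,D+1}$.

\begin{theorem}\label{thm:structure}
Let $G\ne K_{k+1}$ be a $\cB$-free $(k+1)$-critical graph. Then $G\cong\Gamma(S)$ for an admissible system $S$.
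\end{theorem}

\begin{proof}
The graph $G$ is $2$-connected and $K_{k+1}$-free, and its degrees lie between $k$ and $D$. A \emph{shadow} is a connected bipartite subgraph of $G$ with at most $N$ vertices. Every shadow embeds in $\Gamma(S)$ for some admissible $S$. All subgraphs used below lie in a ball of radius $5h$ in $G$, so they have at most $N$ vertices. By Lemma~\ref{lem:rigid}(i),
\begin{equation}\label{eq:block}
\text{no $2$-connected shadow has order between $k+2$ and $L$.}
\end{equation}

\begin{claim}\label{cl:exists}
$G$ contains a diamond.
\end{claim}

\begin{proof}
We first note that $G$ has an even cycle of length at least $k+2$. Voss and Zuluaga~\cite{VZ} proved that a $2$-connected non-bipartite graph with minimum degree at least $k\ge3$ and at least $2k$ vertices has an even cycle of length at least $2k$. If $|G|<2k$, then $\delta(G)>|G|/2$, so $G$ is pancyclic by Bondy's theorem~\cite{Bon}. This suffices because $|G|\ge k+3$: a $K_{k+1}$-free graph on $k+2$ vertices with minimum degree at least $k$ is $k$-colorable.

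By~\eqref{eq:block}, $|G|>L$. So $G$ has a shortest path $Q=q_0\dots q_{20k}$ between two of its vertices. Suppose that both $q_{5k}$ and $q_{15k}$ are adjacent to components of $G-Q$ with at least $k-1$ vertices. Attach to each of them, by one edge, a tree with $k-1$ vertices from such a component. The two trees are disjoint. Together with $Q$ they form a shadow, which we embed.

Each of $q_{5k},q_{15k}$ must be mapped to a vertex lying in at least three diamonds. Otherwise, $Q$ passes through both tips and at least one middle of every diamond containing the image, and also uses the link there if there is one. This leaves at most $k-2$ vertices for the attached tree. But distinct vertices lying in three diamonds are more than $L$ apart, a contradiction.

Since $Q$ is induced and $k\ge3$, both $q_{5k}$ and $q_{15k}$ have neighbors outside $Q$. Hence $G-Q$ has a component $K$ with at most $k-2$ vertices. The neighbors on $Q$ of any vertex lie among three consecutive vertices. By the minimum degree, $K$ is a clique of order $k-2$, and each of its vertices is adjacent to a triple $q_i,q_{i+1},q_{i+2}$. If all the triples coincide, we have a diamond.

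Otherwise, as $Q$ is a shortest path, the triples start at just two indices $i$ and $i+1$. Take the path $q_iq_{i+1}q_{i+2}q_{i+3}$, and join each vertex of $K$ to the two ends of its triple. This is a $2$-connected shadow of order $k+2$, contrary to~\eqref{eq:block}.
\end{proof}

\begin{claim}\label{cl:clean}
Let $\Theta$ be a diamond in $G$. No path of length at most $100$ between its tips avoids its middles, and its middles have no neighbors outside $\Theta$.
\end{claim}

\begin{proof}
The tips are not adjacent. A path of length $2$ would give a $K_{2,k}$. The tips are connected in $\Theta$ by paths of lengths $k-1$ and $k$. So a longer path would give an even cycle of length between $k+2$ and $k+100$. Both contradict~\eqref{eq:block}.

Each tip has a neighbor outside $\Theta$, and these two neighbors are distinct. Suppose that a middle $u$ also has a neighbor outside $\Theta$. Then we can add disjoint pendant edges to the core at $u$ and at some tip $t$. An embedding of this shadow maps the adjacent vertices $u,t$ to the two tips of a diamond, which is impossible.
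\end{proof}

\begin{claim}\label{cl:cover}
Every vertex of $G$ lies in a diamond.
\end{claim}

\begin{proof}
Let $t$ be a tip of a diamond $\Theta$, and let $C=N(t)\setminus V(\Theta)$. By the previous claims and connectivity, it suffices to show that each $u\in C$ lies in a diamond. By Claim~\ref{cl:clean}, no vertex of $N[u]\setminus\{t\}$ lies in $\Theta-t$ or has a neighbor there.

Take the core of $\Theta$, all edges at $u$, and all edges from $N(u)$ to vertices outside $N[u]\cup V(\Theta)$. This is a shadow. Fix an embedding of it for each $u\in C$. The vertex $t$ is mapped to a tip, so there are two cases.

\medskip\noindent\textbf{Case 1.} $u$ is mapped to a middle.

Then $d(u)=k$, and $N[u]$ fills a diamond. The $k-2$ neighbors of $u$ that are mapped to middles have no neighbors outside $N[u]$. So each is adjacent to all other vertices of $N[u]$, and $N[u]$ spans a diamond.

\medskip\noindent\textbf{Case 2.} $tu$ is mapped to a link.

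Both ends of a link have degree $k$. So $d(u)=k$ and $C\subseteq N[u]$. The vertices of $N(u)\setminus\{t\}$ are mapped to the middles of one diamond, so together they have at most one neighbor $z$ outside $N[u]$. Put $X=N(u)\setminus(C\cup\{t\})$. A vertex of $X$ is not adjacent to $t$. By the minimum degree, it is adjacent to $z$ and to all other vertices of $N[u]\setminus\{t\}$.

If $C=\{u\}$, then $X\cup\{u,z\}$ spans a diamond. So let $|C|\ge2$. If some vertex of $C$ is in Case~1, its closed neighborhood is a diamond containing $u$. Otherwise every vertex of $C$ is in Case~2, so $C$ is a clique. As $G$ is $K_{k+1}$-free, $X\ne\varnothing$. If $|X|=1$, then $N[u]$ spans a diamond. If $|X|\ge2$, take all edges between $C$ and $X\cup\{t\}$, and between $z$ and $X$. They form a $2$-connected shadow of order $k+2$, contrary to~\eqref{eq:block}.
\end{proof}

By Claim~\ref{cl:clean}, two diamonds of $G$ share at most one vertex, which is a tip of both. Every edge outside the diamonds joins two tips. Call these edges the \emph{links} of $G$.

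\begin{claim}\label{cl:local}
Every connected subgraph of $G$ of radius at most $3h$ embeds in $\Gamma(S)$ for some admissible $S$.
\end{claim}

\begin{proof}
Take a link, and a diamond at each of its ends. By Claim~\ref{cl:clean} these diamonds are disjoint, and any further edge at an end of the link leaves their union. An embedding of the two cores and the link maps the link to a link, whose ends have degree $k$. So no such further edge exists. In particular, the links of $G$ form a matching. With Claim~\ref{cl:clean}, this shows that every cycle of length at most $100$ lies in a diamond.

Consequently the cores and links within distance $20$ of a given link form a shadow. Embedding it shows that it has no second link, and no vertex in three cores. Since each tip has a neighbor outside its diamond, every link of $G$ lies in a wire of length $7$ whose inner vertices have no other edges.

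The given subgraph therefore lies in a tidy subgraph $U$ of radius at most $3h+20$. The graph $\sigma(U)$ is a shadow, and Lemma~\ref{lem:rigid}(ii) applies.
\end{proof}

Now let $e$ be an edge of $G$. Embed the ball of radius $h+2$ around an end of $e$ in some $\Gamma(S)$, and let $T$ be the gadget containing the image of $e$. Let $Z$ be the set of edges that can be reached from $e$ by passing only through vertices mapped to non-terminal vertices of $T$. These edges are all mapped into $T$, so they lie well inside the ball. Hence $Z$ meets the other edges of $G$ only at vertices mapped to terminals of $T$. If $Z$ were not mapped onto $T$, then by (G2) a $k$-coloring of $G-Z$ could be changed at the non-terminal vertices of $Z$ to give a $k$-coloring of $G$. So every edge of $G$ lies in a copy of a gadget.

By Claim~\ref{cl:local} and Lemma~\ref{lem:rigid}(iii), any connected union of at most three such copies embeds in some admissible $\Gamma(S)$ as gadgets of clauses, with labels and roles preserved. So distinct copies share only terminals, and their clauses obey (A1)--(A3). These clauses form the required system.
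\end{proof}

\section{Proof of Theorem~\ref{thm:four}}\label{sec:four}

We need graphs of bounded bandwidth with prescribed fractional chromatic number. The following construction is in the spirit of the work of Pan and Zhu~\cite{PZ} on circular colorings. A \emph{representation} of a graph assigns an event to each vertex so that adjacent vertices receive disjoint events.

\begin{lemma}\label{lem:Jp}
From a rational $p\in[1/3,1/2]$ one can compute a graph $J_p$ on a set $[n]$, with $|i-j|\le5$ for every edge $ij$, such that $J_p$ has a representation by events of probability $p$, and none in which all events have probability greater than $p$.
\end{lemma}

\begin{proof}
Write $p=a/b$. For $0\le i\le a$, put $t_i=\lfloor i/p\rfloor$ and $u_i=i-t_ip\in[0,p)$. Then $t_i-t_{i-1}\in\{2,3\}$. Start with an edge $x_0y_0$, and proceed for $i=1,\dots,a$.
\begin{itemize}
\item If $t_i-t_{i-1}=2$, add $x_i$ adjacent to $x_{i-1}$, and $y_i$ adjacent to $y_{i-1}$.
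\item If $t_i-t_{i-1}=3$, add $x_i$ and $z_i$, each adjacent to both $x_{i-1}$ and $y_{i-1}$. Then add $y_i$ adjacent to $z_i$.
\end{itemize}
Number the vertices in order of creation. We identify vertices with their events, and write $C_i$ for the complement of $x_{i-1}\cup y_{i-1}$.

Suppose that all events have probability at least $p'$. Then $\PP(C_i)\le1-2p'+\PP(x_{i-1}\cap y_{i-1})$. In the first case $x_i\cap y_i\subseteq C_i$. In the second, $z_i\subseteq C_i$ and $x_i\cap y_i\subseteq C_i\setminus z_i$. By induction, $\PP(x_i\cap y_i)\le i-t_ip'$. For $i=a$ this gives $p'\le p$.

Conversely, we construct subsets of $[0,1]$ of measure $p$ with $\PP(x_i\cap y_i)=u_i$, starting from disjoint sets $x_0,y_0$. In the first case $\PP(C_i)=u_i\ge u_{i-1}$. Enlarge $C_i$ inside $y_{i-1}\setminus x_{i-1}$ to obtain $x_i$, and inside $x_{i-1}\setminus y_{i-1}$ to obtain $y_i$. In the second case $\PP(C_i)=p+u_i$. Choose $z_i\subseteq C_i$. Enlarge $C_i\setminus z_i$ inside $z_i$ to obtain $x_i$, and outside $C_i$ to obtain $y_i$.
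\end{proof}

\begin{lemma}\label{lem:final}
Given an algorithm enumerating a set $Q$ of rationals in $[1/3,1/2]$, one can compute a family $\cF$ as in Theorem~\ref{thm:transfer} such that
\[
\sup Q\le p_r(\cF)\le\max\left\{\frac k{2k+2},\sup Q\right\},
\]
where $\sup\varnothing=0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:machine} to the graphs $J_p$, $p\in Q$. Put $j=\lfloor k/2\rfloor+1$. Let $\cF$ consist of the following patterns.
\begin{itemize}
\item[(P1)] The members of $\cB$, without marks.
\item[(P2)] The graph $K_{j,k+1-j}$, with its class of size $j$ as the only mark.
\item[(P3)] The graph $\sigma(\Gamma(S))$ with the mark $\{x_0,x_d\}$, for each admissible system $S$ consisting of $d\le5$ steps $(x_{i-1},y_i,x_i)$, $i\in[d]$, such that the $x_i$ are distinct and $d$ is an offset of the letter of $x_d$.
\end{itemize}
None of these graphs is a subgraph of $K_k$. For (P1), this is because $K_k$ lies in a diamond.

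For the upper bound, let $(\Gamma,\bX)$ be $\cF$-free with $\chi(\Gamma)>k$, and let $G$ be a $(k+1)$-critical subgraph of $\Gamma$. If $G=K_{k+1}$, then (P2) gives $|\bX\cap V(G)|\le k/2$ almost surely. So the weight is at most $k/(2k+2)$. Otherwise, by Theorem~\ref{thm:structure} and (G1), $G\cong\Gamma(S)$ for an unsatisfiable admissible system $S$. By Lemma~\ref{lem:run}, $S$ contains the seed and steps of an accepting run, which displays $J_p$ for some $p\in Q$. By (P3), the events $\{v_i\in\bX\}$ form a representation of $J_p$. So the weight is at most $p$.

For the lower bound, let $p\in Q$. Let $S$ be the system of an accepting run that displays $J_p$, and put $\Gamma=\Gamma(S)$. Then $\chi(\Gamma)>k$. We define $\bX$ by assigning to each vertex $v$ the event $\{v\in\bX\}$.

Give the variables of $S$ events of probability $p$ that represent the displayed graph. Give all other base vertices arbitrary events of probability $p$. Along each chain leaving a base vertex, let the tips alternate between its event and the complement of that event. Finally, fix an event of probability $1/2$. In each diamond, give it to $\lfloor k/2\rfloor$ middles and give its complement to the others. The weight is $p$.

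The graph $\Gamma$ is $\cB$-free by definition. A copy of $K_{j,k+1-j}$ is $2$-connected, so it fills a diamond, with both tips in the same class. Its class of size $j$ thus contains both tips or $j$ middles, and $\bX$ never contains either. So (P2) is avoided. By Lemma~\ref{lem:rigid}(ii) and (iii), any embedding of a graph from (P3) maps its mark to an edge of the displayed graph. So (P3) is avoided too.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:four}}]
The increasing map $p\mapsto p/(1+p)$ sends $k/(2k+2)$ to $c_r>1/4$, and sends $1/2$ to $1/3$. We combine Lemma~\ref{lem:final} with Theorem~\ref{thm:transfer}.

For (i), use the algorithm that simulates $M$ and outputs $1/2$ if $M$ halts.

For (ii), let $\alpha\in[c_r,1/3]$ be lower semicomputable. Then $\alpha/(1-\alpha)$ is lower semicomputable and lies in $[k/(2k+2),1/2]\subseteq(1/3,1/2]$. So the set $Q$ of rationals in $[1/3,\alpha/(1-\alpha))$ can be enumerated. It gives $p_r(\cF)=\alpha/(1-\alpha)$, and hence $\delta_\chi(H,r)=\alpha$.
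\end{proof}

\section{Concluding remarks}\label{sec:concl}

Together, Theorems~\ref{thm:NWX} and~\ref{thm:main} show that for $r\ge2$ the chromatic profile of $3$-chromatic graphs is decidable exactly when $r=2$. For $r=3$ we have shown only that exact comparison is undecidable. The proof gives no fixed gap between the two outcomes.

\begin{problem}
Is there an algorithm that approximates $\delta_\chi(H,3)$ to any prescribed accuracy?
\end{problem}

Our constructions use $r\ge\chi(H)$. They do not address the case $r=\chi(H)-1$ of the Andr\'asfai--Erd\H{o}s--S\'os theorem, which is raised for $\chi(H)=4$ in~\cite{NWX}.

\begin{problem}
For $\chi(H)\ge4$ and rational $c$, is it decidable whether $\delta_\chi(H,\chi(H)-1)=c$?
\end{problem}

Finally, the graphs $H$ constructed here are very large. Our results do not rule out exact answers for natural families, such as odd cycles.

\end{document}
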